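\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathscr M}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\EE}{{\mathscr E}}
\newcommand{\Leb}{\mathfrak m}
\newcommand{\dif}{\mathrm d}
\newcommand{\bL}{{\bf L}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sinc}{\mathrm{sinc}}
\newcommand{\sd}{$\Sigma\Delta$ }

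\begin{document}

\title[Regular tiles in \sd quantization]
{Regular Tiles in \sd Quantization:\\
Finite-Time Attraction and the Exact Order of the Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thao and G\"unt\"urk proved that the attractor of a stable $m$th order
\sd scheme with constant irrational input tiles $\RR^m$ with finite
multiplicity. For a single tile they derived error estimates that are
conditional on its shape or on its spectrum. We remove these conditions.

For every quantization rule with piecewise smooth cells, we show that the
attractor is reached in finite time and is as regular as the cells, up to
a null set. If it is a single tile, $m\ge2$, and the input has Diophantine
type less than $2$, then the mean square error of every trajectory is
asymptotic to $cM^{-2m-1}$ with $c>0$. No filter of length $O(M)$ has a
better order. The law can fail for two tiles, and for every type greater
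than $2$. For the classical one-bit double-loop modulator we prove the law
$cM^{-5}$ with no tiling hypothesis, for almost every input in the full
range and every initial state.
\end{abstract}

\maketitle

\section{Introduction}

A \sd scheme of order $m$ represents a number $x$ by a sequence $q$ of
integers, often just zeros and ones, such that $x-q$ is the $m$th difference
of a bounded sequence $u_m$. Averaging $q$ over a window of length
proportional to $M$ recovers $x$ with mean square error $O(M^{-2m})$.
Engineers treat $u_m$ as white noise and predict the order $M^{-2m-1}$.
This paper asks when that prediction is correct.

It is correct for the ideal schemes, whose quantizer has enough levels never
to overload \cite{CWG,HKB}. Beyond these, the main tool is tiling. It was
established for three families of second order rules in \cite{GT}, by
computing their invariant sets. Thao and G\"unt\"urk \cite{TG} then showed
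that the attractor $\Gamma$ of any positively stable scheme with irrational
input is a union of some number $N$ of $\ZZ^m$-tiles, up to a null set.
For $N=1$ they developed a spectral theory of the error.

Their tiling theorem gives only a measurable set, so their error estimates
need further hypotheses. For general $m$, they assume regularity of the
spectral density and decay of the point spectrum. For $m=2$, they assume
that the tile is ``$v_2$-connected''. They then obtain $O(M^{-5+\epsilon})$
if its midpoint function has bounded variation and $x$ has type less than
$2$. If the derivative of that function has bounded variation and the type
is less than $4$, they obtain $cM^{-5}+o(M^{-5})$ with $c\ge0$. We know of
no later work that removes these hypotheses. The subsequent results known
to us on overloaded schemes mainly concern stability; see \cite{JKL}
for a recent account.

We assume only that the cells of the quantization rule are regular, in a
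sense that covers all linear, polyhedral and semialgebraic rules. In Section
\ref{sec-tile} we show that $\Gamma$ is then regular as well. For linear
rules, and for single tiles, the tiling has no exceptional points. This
addresses the fourth question and part of the fifth in
\cite[Section 10]{TG}. In Section \ref{sec-density} we prove that the
spectral density is H\"older continuous and does not vanish at the origin.
Our main result, Theorem \ref{main}, follows: for every $m\ge2$, if $N=1$
and $x$ has type less than $2$, the mean square error of every trajectory is
\begin{equation}\label{law}
c\,M^{-2m-1}+O(M^{-2m-1-\gamma}),\qquad c>0,\quad\gamma>0 .
\end{equation}
A matching lower bound, averaged over initial states, holds for all filters
and all $N$.

The remaining sections deal with the hypothesis $N=1$. In Section
\ref{sec-double} we dispense with it for the one-bit double-loop modulator
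\cite{Candy}, and prove \eqref{law} for every $x\in(0,1)$ of type less than
$2$ and every initial state. In Section \ref{sec-onebit} we show that one-bit
rules with $N=1$ exist in every order and are dense among the stable ones.
Section \ref{sec-sharp} shows that for general rules this hypothesis cannot
be dropped, and that the bound $2$ on the type cannot be raised.

\subsection*{Some notation}
We write $\Leb$ for Lebesgue measure, $\pi:\RR^m\to\TT^m$ for the projection,
and $\be_1,\dots,\be_m$ for the standard basis. The \emph{fiber} of
$S\subset\RR^m$ over $\by$ is $S\cap\pi^{-1}(\by)$, and $S$ is a \emph{tile}
if each fiber is one point. For real $t$, $\langle t\rangle$ is the fractional
part, $\|t\|$ is the distance to $\ZZ$, and $e(t)=e^{2\pi it}$.

The \emph{type} of an irrational $x$ is the infimum of those $\sigma$ for
which $\|nx\|\gtrsim n^{-\sigma}$, $n\ge1$. Almost every number has type $1$,
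and so does every algebraic irrational. Implied constants may depend on $m$,
$x$ and the scheme. The Fej\'er kernel
$\KK_M(\xi)=M^{-1}(\sin\pi M\xi/\sin\pi\xi)^2$ has integral $1$ and satisfies
\begin{equation}\label{fejer}
\int_\TT\KK_M(\xi)\|\xi\|^\delta\,\dif\xi\lesssim_\delta M^{-\delta},
\qquad 0<\delta<1 .
\end{equation}

\section{Schemes, traps and mean square error}

Throughout, $m\ge2$ and $x$ is irrational. Let $\bL$ be the $m\times m$ lower
triangular matrix of ones, and let ${\bf 1}=\bL\be_1$. A \emph{rule} is a map
$Q:\RR^m\to\ZZ$, possibly depending on $x$, that is bounded on bounded sets.
Its level sets are its \emph{cells}. The scheme is
\[
\MM(\bv)=\bL\bv+(x-Q(\bv)){\bf 1},\qquad
\bu[n]=\MM(\bu[n-1]),\qquad q[n]=Q(\bu[n-1]),
\]
and it satisfies $x-q=\Delta^mu_m$. The rule is \emph{one-bit} if its values
lie in $\{0,1\}$. It is \emph{linear} if $Q(\bv)=\varphi({\bf a}\cdot\bv)$
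with ${\bf a}\ne{\bf 0}$ and $\varphi$ a right-continuous step function.

A Borel set $S$ is \emph{regular} if, for each ball $D$, the
$\epsilon$-neighborhood of $D\cap\partial S$ has measure $O(\epsilon)$ as
$\epsilon\to0$. A rule is regular if its cells are. Regularity is preserved by
finite Boolean operations and affine bijections. Hence, for a regular rule,
$\MM$ takes bounded regular sets to regular sets.

A \emph{trap} is a bounded set $\Gamma_0$ with nonempty interior and null
boundary such that $\MM(\Gamma_0)\subset\Gamma_0$. We put
$\Gamma_k=\MM^k(\Gamma_0)$ and call $\Gamma=\bigcap_k\Gamma_k$ the attractor.
We have $\pi\MM=\LL\pi$, where $\LL\by=\LL_x\by=\bL\by+x{\bf 1}\pmod 1$.
Two known facts will be used.
\begin{enumerate}
\item[(I)] $\LL$ is uniquely ergodic \cite{Furst}. Hence it is minimal, and
the averages of a Riemann integrable function along any orbit converge to
its integral.
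\item[(II)] Let $\Gamma_0$ be any bounded, measurable, positively invariant
set of positive measure. Then $\MM(\Gamma)=\Gamma$, the map $\MM|_\Gamma$
preserves $\Leb$, and almost all fibers of $\Gamma$ have the same cardinality
$N\ge1$ \cite[Theorems 5.1 and 5.2 and their proofs]{TG}.
\end{enumerate}

A \emph{filter} is a finitely supported real sequence $\phi$ of sum $1$. We
write $\Phi(\xi)=\sum\phi[n]e(n\xi)$. The mean square error of a trajectory is
\[
\EE(x,\phi)=\lim_{K\to\infty}\frac1K\sum_{n\le K}|x-(q*\phi)[n]|^2
=\lim_{K\to\infty}\frac1K\sum_{n\le K}|(u_m*\Delta^m\phi)[n]|^2 ,
\]
where the sums begin once the convolutions are defined. By (II) and Birkhoff's
theorem, it exists for almost every $\bu[0]\in\Gamma$. Its mean over $\Gamma$
is denoted by $\bar\EE(x,\phi)$. The standard filter $\sinc^{m+1}_M$ is the
$(m+1)$-fold convolution of the uniform distribution on $\{0,\dots,M-1\}$.
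For this filter,
\begin{equation}\label{weight}
|2\sin\pi\xi|^{2m}|\Phi(\xi)|^2=M^{-2m-1}|2\sin\pi M\xi|^{2m}\KK_M(\xi).
\end{equation}

\section{Stability implies regular invariant sets}\label{sec-tile}

An infinite intersection of regular sets need not be regular. We show that
the intersection defining $\Gamma$ is effectively finite. Minimality of a
torus factor was used to the same end by Volk \cite{Volk}, for piecewise
translations, and part (a) below adapts his idea.

\begin{theorem}\label{finite}
Let $Q$ be a regular rule with a trap $\Gamma_0$.
\begin{enumerate}
\item[(a)] There are an integer $k_0$ and a bounded regular set $\Gamma^*$
such that $\Gamma\subset\Gamma_{k_0}\subset\Gamma^*$ and
$\Leb(\Gamma^*\setminus\Gamma)=0$. If the cells are polyhedral, so is
$\Gamma^*$.
\item[(b)] If $N=1$, or if $Q$ is linear, then $\Gamma=\Gamma_{k_0}=\Gamma^*$.
Every fiber of $\Gamma$ then has exactly $N$ points, and $\MM$ is a bijection
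of $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $N_k(\by)$ be the size of the fiber of $\Gamma_k$ over $\by$. The map
$\MM$ sends this fiber onto the fiber of $\Gamma_{k+1}$ over $\LL\by$. So the
integers $N_k(\LL^k\by)$ do not increase with $k$. They are at least $N$ almost
everywhere, and their integrals $\Leb(\Gamma_k)$ tend to $N$. Thus, for almost
every $\by$, there is a $k$ with $N_k(\LL^k\by)=N$.

Choose such a $\by$ outside $\pi(\partial\Gamma_0)$, with a forward orbit
that avoids the projected cell boundaries. Let $S$ be the fiber of $\Gamma_0$
over $\by$. If $C$ is a small open cube about ${\bf 0}$, the part of
$\Gamma_0$ over $\by+C$ is $S+C$. Moreover
$\MM^k(\bv+\bw)=\MM^k(\bv)+\bL^k\bw$ for $\bv\in S$ and $\bw\in C$. The part
of $\Gamma_k$ over $V=\LL^k(\by+C)$ is therefore
\[
Z=\MM^k(S)+\bL^kC,
\]
a union of $N$ open parallelepipeds, each projecting bijectively onto $V$.

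By minimality, $V,\LL V,\dots,\LL^RV$ cover $\TT^m$ for some $R$. Put
\[
k_0=k+R,\qquad \Gamma^*=\bigcup_{j=0}^R\MM^j(Z).
\]
This set is regular, and it is polyhedral if the cells are. For $j\le R$ we
have $\Gamma_{k_0}\subset\Gamma_{k+j}$, and the part of $\Gamma_{k+j}$ over
$\LL^jV$ is $\MM^j(Z)$. Hence $\Gamma_{k_0}\subset\Gamma^*$, and
$N_{k_0}\le N$ everywhere. Counting points in fibers shows that
$Z\setminus\Gamma$ is null. Since $\MM(\Gamma)=\Gamma$, so is
$\Gamma^*\setminus\Gamma$.

(b) We claim that each $\MM^n$ is injective on each fiber of $Z$. This is
trivial if $N=1$. Let $Q$ be linear, and let $a_j$ be the last nonzero
coordinate of ${\bf a}$. The open cone
$\{\bw:{\bf a}\cdot\bL^i\bw>0,\ 0\le i<n\}$ contains $a_j\be_j$.
Translating a point of $Z$ by a small vector of this cone keeps it in $Z$ and
does not change its first $n$ outputs. If $\MM^n$ identified two points of a
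fiber, it would therefore identify all these translates. Then $N_{k+n}<N$ on
an open set, contrary to (II).

Given $\by$ and $n\ge k_0$, choose $j\ge n$ with $\LL^{-j}\by\in V$. The claim
gives $N\ge N_n(\by)\ge N_{k+j}(\by)=N$. So $\Gamma=\Gamma_{k_0}$, and every
fiber has $N$ points. It follows that $Z\subset\Gamma$, whence
$\Gamma^*=\Gamma$. Finally, $\MM$ maps fibers of $\Gamma$ onto fibers of the
same size, so it is bijective.
\end{proof}

\section{Analysis of the spectral density}\label{sec-density}

Let $\UU f=f\circ\LL$. For real $f\in L^2(\TT^m)$, let $\nu_f$ be the measure
on $\TT$ with Fourier coefficients $\rho_f[k]=(f,\UU^kf)$. We shall study it
for
\begin{equation}\label{height}
H_\Gamma(\by)=\sum_{\bv\in\Gamma^*\cap\pi^{-1}(\by)}v_m .
\end{equation}

We use an oscillation norm of the kind introduced by Keller \cite{Keller}.
Let $\osc_\epsilon f(\by)$ be the oscillation of $f$ on the open ball of radius
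$\epsilon$ about $\by$. Let $\VV$ be the space of real Borel functions on
$\TT^m$ with
\[
\|f\|_\VV=\sup|f|+\sup_{\epsilon>0}\frac1\epsilon\int_{\TT^m}\osc_\epsilon f
<\infty .
\]
These functions are Riemann integrable, and
$\|f(\cdot+\bw)-f\|_{L^1}\le|\bw|\,\|f\|_\VV$. Averaging translates of $f$
does not increase the norm. By Theorem \ref{finite}(a), $H=H_\Gamma$ satisfies
\begin{equation}\label{degree}
H\in\VV,\qquad H(\by)\equiv Ny_m\pmod 1\quad\text{for almost every }\by .
\end{equation}
Nothing else about $\Gamma$ will be needed. In this section $x$ has finite
type. The following consequence of Weyl's inequality is proved in Appendix A.

\begin{lemma}\label{weyl}
There is a $\delta\in(0,1)$ with the following property. If $f\in\VV$ and
$\hat f[\bn]=0$ whenever $n_2=\dots=n_m=0$, then
\[
\sup_{\by,\xi}\Big|\sum_{k=1}^Ke(k\xi)f(\LL^{\pm k}\by)\Big|
\lesssim\|f\|_\VV\,K^{1-\delta}.
\]
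\end{lemma}

\subsection{Continuity}
The use of shearing to estimate correlations is familiar in parabolic
dynamics \cite{FU,Tiedra}, and it underlies \cite[Appendix B]{TG}. For a
discontinuous function it gains only a factor $1/k$, which is not summable.
We arrange the computation so that Lemma \ref{weyl} supplies the missing
cancellation.

\begin{lemma}\label{shear}
Let $2\le j\le m$. Suppose that $f,F\in\VV$ depend only on $y_1,\dots,y_j$,
and that $\partial_jF=f$ as distributions. Then $\nu_f$ has a density $s_f$,
and
\[
|s_f(\xi)-s_f(\xi')|\lesssim\|F\|_\VV\|f\|_\VV\,\|\xi-\xi'\|^\delta .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\|F\|_\VV\|f\|_\VV$, and suppose first that $F$ is smooth. The
chain rule gives
\[
\partial_j\UU^kF=\UU^kf,\qquad
\partial_{j-1}\UU^kF=\UU^k\partial_{j-1}F+k\,\UU^kf .
\]
Pair the second identity with $f=\partial_jF$. Two integrations by parts give
$(\partial_jF,\partial_{j-1}\UU^kF)=(\partial_{j-1}F,\UU^kf)$, and therefore
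\[
k\,\rho_f[k]=\big(\partial_{j-1}F,\ \UU^kf-\UU^{-k}f\big).
\]
Now $\|\partial_{j-1}F\|_{L^1}\le\|F\|_\VV$, and $\hat f[\bn]=0$ when $n_j=0$.
Lemma \ref{weyl} yields
\begin{equation}\label{cancel}
\sup_\xi\Big|\sum_{k=1}^Kk\,\rho_f[k]\,e(k\xi)\Big|\lesssim\Lambda K^{1-\delta}.
\end{equation}
Mollification does not increase $\Lambda$, so \eqref{cancel} holds in general.

By \eqref{cancel} and summation by parts, $\sum_{|k|\le K}\rho_f[k]e(k\xi)$
converges uniformly, with error $O(\Lambda K^{-\delta})$. Its limit is the
density $s_f$. By \eqref{cancel} again, this partial sum has derivative
$O(\Lambda K^{1-\delta})$. Take $K=\lceil\|\xi-\xi'\|^{-1}\rceil$.
\end{proof}

\subsection{The value at the origin}
Let $E_j$ denote integration over $y_{j+1},\dots,y_m$. Let $c_n$ be the
Fourier coefficients of $E_1H$, as a function of $y_1$. The decomposition
\eqref{split} below is that of \cite[Section 7]{TG}. What is new is the
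information about $s$.

\begin{theorem}\label{density}
Let $x$ have finite type, and let $H$ satisfy \eqref{degree} for some integer
$N\ge1$. Then
\begin{equation}\label{split}
\nu_H=\sum_{n\in\ZZ}|c_n|^2\delta_{nx}+s(\xi)\,\dif\xi ,
\end{equation}
where $c_n=O(1/|n|)$, the density $s$ is H\"older continuous with exponent
$\delta$, and $s(0)>0$.
\end{theorem}

\begin{proof}
The $E_j$ are nested orthogonal projections that commute with $\UU$. Hence
$\nu_H=\nu_{E_1H}+\sum_{j=2}^m\nu_{f_j}$, where $f_j=E_jH-E_{j-1}H$. On the
first coordinate $\LL$ is the rotation by $x$, which gives the sum in
\eqref{split}. The $L^1$ bound on translates gives $c_n=O(1/|n|)$. Each $f_j$
has mean zero in $y_j$, so $f_j=\partial_jF_j$ with
$F_j(\by)=\int_0^1tf_j(\by+t\be_j)\,\dif t\in\VV$. By Lemma \ref{shear},
$s=\sum_js_{f_j}$ is H\"older continuous.

It remains to show that $s_f(0)>0$ for $f=f_m$. Let $\tau_t$ be translation
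by $t\be_m$, which commutes with $\UU$. For a large integer $K$, put
\[
t=\frac1{2KN},\qquad h=\tau_tH-H=\tau_tf-f .
\]
For every trigonometric polynomial $p$ we have
$\|p(\UU)h\|_{L^2}\le2\|p(\UU)f\|_{L^2}$, so $\nu_h\le4\nu_f$. Also
$h=\partial_m\int_0^t\tau_rf\,\dif r$, and this primitive has norm at most
$t\|f\|_\VV$. Lemma \ref{shear} gives
\[
|s_h(\xi)-s_h(0)|\lesssim t\,\|\xi\|^\delta ,
\]
uniformly in $K$.

By \eqref{degree}, $h\equiv Nt\pmod1$ almost everywhere. So
$\sum_{k=0}^{K-1}\UU^kh$ takes its values in $\frac12+\ZZ$. Using
\eqref{fejer}, we obtain
\[
\frac14\le\Big\|\sum_{k=0}^{K-1}\UU^kh\Big\|_{L^2}^2
=K\int_\TT\KK_K\,s_h
\le Ks_h(0)+O(K^{-\delta})\le4Ks_f(0)+O(K^{-\delta}).
\]
For large $K$ this forces $s_f(0)>0$.
\end{proof}

\section{The order of the mean square error}

For $H\in\VV$, put
\[
\EE_H(\phi)=\int_\TT|2\sin\pi\xi|^{2m}|\Phi(\xi)|^2\,\dif\nu_H(\xi).
\]
If a trajectory satisfies $u_m[n]=H(\LL^n\by)$ for all large $n$, then by (I)
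its mean square error exists and equals $\EE_H(\phi)$.

\subsection{Exact asymptotics}

\begin{proposition}\label{asymp}
Let $x$ have type less than $2$, and let $H$ satisfy \eqref{degree} for some
$N\ge1$. Then there is a $\gamma>0$ such that
\[
\EE_H(\sinc^{m+1}_M)=\binom{2m}{m}s(0)\,M^{-2m-1}+O(M^{-2m-1-\gamma}).
\]
\end{proposition}

\begin{proof}
We follow \cite[Section 8]{TG}, keeping track of the remainders. The
frequencies of $|2\sin\pi M\xi|^{2m}$ are multiples of $M$, and those of
$\KK_M$ are less than $M$ in modulus. So their product has integral
$\binom{2m}{m}$. By \eqref{weight}, \eqref{fejer} and Theorem \ref{density},
the density contributes the main term, with error $O(M^{-2m-1-\delta})$.

The atoms contribute at most a constant times
\[
M^{-2m-2}\sum_{n\ge1}n^{-2}\min(M^2,\|nx\|^{-2}).
\]
Choose $\sigma\in(1,2)$ greater than the type of $x$. For $D\le n<2D$, the
points $nx\in\TT$ are at distance $\gtrsim D^{-\sigma}$ from each other and
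from $0$. This range of the sum is therefore
\[
\lesssim D^{-2}\sum_{i\ge1}\min(M^2,D^{2\sigma}i^{-2})
\lesssim\min(D^{2\sigma-2},MD^{\sigma-2}).
\]
Summing over dyadic $D$ gives $O(M^{2-2/\sigma})$. We may take
$\gamma=\min(\delta,2/\sigma-1)$.
\end{proof}

\begin{theorem}\label{main}
Let $m\ge2$, and let $x$ have type less than $2$. Let $Q$ be a regular rule
with a trap $\Gamma_0$ for which $N=1$. Then there are $c>0$ and $\gamma>0$
such that, for every $\bu[0]\in\Gamma_0$, the mean square error exists and
\[
\EE(x,\sinc^{m+1}_M)=c\,M^{-2m-1}+O(M^{-2m-1-\gamma}).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{finite}(b), $u_m[n]=H_\Gamma(\LL^n\pi\bu[0])$ for $n\ge k_0$.
Apply Proposition \ref{asymp}. The constant $c=\binom{2m}{m}s(0)$ is positive
by Theorem \ref{density}.
\end{proof}

\subsection{A lower bound for all filters and all multiplicities}

\begin{theorem}\label{lower}
Let $x$ have finite type, and let $Q$ be a regular rule with a trap. There is
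a $c'>0$ such that $\bar\EE(x,\phi)\ge c'M^{-2m-1}$ for every $M$ and every
filter $\phi$ supported on $M$ consecutive integers.
\end{theorem}

\begin{proof}
We may assume that the support lies in $[0,M)$. Let $Y(\bv)$ be the value of
$(u_m*\Delta^m\phi)[M+m]$ when $\bu[0]=\bv$. Birkhoff's theorem gives
$\bar\EE=N^{-1}\int_\Gamma Y^2$. The map $\MM$ takes almost every fiber of
$\Gamma$ bijectively to the next one. So the sum of $Y$ over the fiber above
$\by$ is obtained by replacing $u_m[n]$ with $H_\Gamma(\LL^n\by)$. The
Cauchy--Schwarz inequality in each fiber gives
$\bar\EE\ge N^{-2}\EE_{H_\Gamma}(\phi)$.

By Theorem \ref{density}, $s$ has a positive lower bound on some interval
$[-\xi_0,\xi_0]$ with $0<\xi_0<1/2$. Write
$\operatorname{Re}\Phi(\xi)=r(\sin\pi\xi/\sin\pi\xi_0)$, where $r$ is a
polynomial of degree at most $2M$ with $r(0)=1$. Then
\[
\bar\EE\gtrsim\int_{-1}^1t^{2m}r(t)^2\,\dif t
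\ge\frac12\int_0^{2\pi}T(\theta)^2\,\dif\theta,
\qquad T(\theta)=\sin^m\theta\,\cos\theta\;r(\sin\theta).
\]
Here $T$ is a trigonometric polynomial of degree $O(M)$, and $T^{(m)}(0)=m!$.
Applying Cauchy--Schwarz to its coefficients gives
$(m!)^2\lesssim M^{2m+1}\int T^2$.
\end{proof}

\section{The one-bit double-loop scheme}\label{sec-double}

The standard second order one-bit scheme picks the bit that minimizes
$|u_2[n]|$:
\begin{equation}\label{greedy}
Q(\bv)=1\ \text{ if }\ v_1+v_2+x\ge\tfrac12,\qquad Q(\bv)=0\ \text{ otherwise.}
\end{equation}
Any other constant threshold gives the same scheme after a translation in
$v_2$. For inputs near $0$ or $1$ we do not determine $N$. Instead we
determine how $\MM$ permutes the points of the fibers, and this is enough.

\begin{theorem}\label{double}
Let $x\in(0,1)$ be irrational, and let $Q$ be given by \eqref{greedy}.
\begin{enumerate}
\item[(a)] There is an invariant polygonal set $\Gamma$, with the same number
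$N$ of points in every fiber, that absorbs every bounded subset of $\RR^2$ in
finite time.
\item[(b)] If $x$ has type less than $2$, there are positive numbers
$C_1,\dots,C_N$ and $\gamma$ with the following property. For every
$\bu[0]\in\RR^2$ there is an $i$ such that
\[
\EE(x,\sinc^3_M)=C_iM^{-5}+O(M^{-5-\gamma}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a=x$, $b=1-x$, $P=u_1+x$ and $\ell=u_1+u_2+x-\frac12$. In these
coordinates the lattice is still $\ZZ^2$, and one step reads
\begin{equation}\label{step}
P'=P+a-q,\qquad \ell'=\ell-q+P' .
\end{equation}
Thus $(P,\ell)$ with output $1$ has the same image as $(P-1,\ell-1)$ with
output $0$. We speak of $0$-states and $1$-states according to the output.

The substitution $(x,\bu,q)\mapsto(1-x,-\bu,1-q)$ exchanges $a$ with $b$ and
sends $(P,\ell)$ to $(1-P,-\ell)$. It preserves the error. It also preserves
the rule, except on the line $\ell=0$. Both conventions on that line give
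linear rules, and we use only that $\ell\le0$ at $0$-states and $\ell\ge0$ at
$1$-states. After Step 1 we may therefore assume $a<1/2$.

\smallskip
\emph{Step 1: traps.} As in the stability analyses \cite{HZ,FF}, we follow
trajectories along parabolas. Define $A\ge0$ at $0$-states and $B\ge0$ at
$1$-states by
\[
A^2=(P+\tfrac a2)^2-2a\ell,\qquad B^2=(P-1-\tfrac b2)^2+2b\ell .
\]
The first expression is unchanged by a step with $q=0$, and the second by a
step with $q=1$. The symmetry exchanges them.

Call a $1$-state on a trajectory \emph{leading} if it follows a $0$-state. By
\eqref{step}, a leading state satisfies
\begin{equation}\label{lead}
0\le\ell\le P,\qquad (P-\tfrac a2)^2+2a(P-\ell)=A^2,
\end{equation}
where $A$ belongs to the preceding state. Suppose that
$A\le1+\frac a2+\varrho$ with $\varrho\ge0$. Then $0\le P\le1+a+\varrho$, and
\begin{equation}\label{contract}
B^2\le(P-1+\tfrac b2)^2+2b\le(1-\tfrac b2+\varrho)^2+2b
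=(1+\tfrac b2+\varrho)^2-2b\varrho .
\end{equation}
The symmetric inequality holds when the output changes from $1$ to $0$.

Define the excess of a state as $(A-1-\frac a2)_+$ or $(B-1-\frac b2)_+$,
according to its output. It never increases. So the states of excess at most
$R$ form a trap, and every bounded set lies in one of these traps. In such a
trap, \eqref{contract} shows that each change of output reduces the excess by
at least a fixed factor.

Every point of the attractor lies on a two-sided trajectory in the attractor.
Since $P$ is bounded on this trajectory, its output has changed infinitely
often in the past. So the excess vanishes on the attractor, which is therefore
independent of $R$. Theorem \ref{finite} now gives (a).

From here on, all trajectories are two-sided and lie in $\Gamma$. We have
\begin{equation}\label{AB}
A\le1+\tfrac a2,\qquad B\le1+\tfrac b2 .
\end{equation}
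Hence $P\le1$ at $0$-states and $P\ge0$ at $1$-states. It follows that
$-b\le P\le1+a$ throughout, and that a $1$-state which is not leading has
$P\le2a$.

\smallskip
\emph{Step 2: if $\frac13<a<\frac12$, then $N=1$.} Consider the fiber of
$\Gamma$ in $(a-\epsilon,a+\epsilon')+\ZZ^2$, with $\epsilon,\epsilon'>0$
small. A state in it with $P=1+a-\epsilon$ would be leading. Then
\eqref{lead} and \eqref{AB} would give $0\le P-\ell=O(\epsilon)$. This is
impossible, because $P-\ell\equiv-\epsilon-\epsilon'\pmod1$. So
$P=a-\epsilon$ on the whole fiber.

At $(a,a+1)$ we have $B^2=4b+b^2/4$, and at $(a,a-2)$ we have $A^2=4a+a^2/4$.
Both values violate \eqref{AB}, and $B$ and $A$ increase with $|\ell|$. The
fiber thus contains at most the two states near $(a,a)$ and $(a,a-1)$. By
\eqref{step} their next outputs are $1,0$ and $0,1$, after which they
coincide. Since $\MM$ is injective on $\Gamma$, we get $N=1$, and Theorem
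\ref{main} gives (b). We now assume $a<\frac13$.

\smallskip
\emph{Step 3: sharper bounds.} Three consecutive outputs $1$ cannot occur,
since the third state would have $P\le3a-1<0$. So a $1$-state that is not
leading follows a leading one, and \eqref{step} and \eqref{lead} give
\[
\ell\le(P+b)-1+P=2P-a\le3a<1 .
\]
Together with \eqref{lead}, this shows that
\begin{equation}\label{low}
\ell<1\quad\text{at every $1$-state with }P<1 .
\end{equation}

We claim that
\begin{equation}\label{wedge}
\ell\le2P-a\quad\text{at every $1$-state.}
\end{equation}
Only leading states with $P<a$ remain to be considered. The previous
$1$-state $(P_1,\ell_1)$ occurred $k\ge2$ steps earlier, and
$P_1=P+1-ka<1$. By \eqref{step} and \eqref{low},
\[
\ell=\ell_1-1+\sum_{i=0}^{k-1}(P-ia)\le2P-a .
\]

In particular $\frac a2\le P\le1+a$ at $1$-states, so that
$|P-1+\frac a2|\le1-a$. A run of $0$-states following the $1$-state $(P,\ell)$
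has $A^2=(P-1+\frac a2)^2-2a(\ell-1)$. Hence
\begin{equation}\label{sharp}
A^2\le(1-a)^2+2a=1+a^2\quad\text{at every $0$-state.}
\end{equation}

\smallskip
\emph{Step 4: an order on the fibers.} A fiber of $\Gamma$ with
$u_1\notin\ZZ$ lies in two columns. The left one is at
$P_0=\langle u_1\rangle-b\in(-b,a)$, and the right one is at $P_0+1$. Order the
fiber by reading up the left column and then down the right one. Suppose also
that $u_1+a\notin\ZZ$ and $\ell\notin\ZZ$. We claim that \emph{$\MM$ preserves
this order if $P_0<0$, and reverses it if $P_0>0$.}

Let $P_0<0$. The left column contains only $0$-states, and all $0$-states stay
in their column and keep their order. By \eqref{low} there is at most one
$1$-state. It is at the top of the right column and has $0<\ell<1$. It moves
as a left $0$-state of height $\ell-1\in(-1,0)$ would. So it arrives at the
top of the left column, and the order is preserved.

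Let $P_0>0$. The $0$-states are all in the left column and move to the right
one, so their order is reversed. There is at most one left $1$-state, by
\eqref{low}. Right states are leading, and \eqref{lead} and \eqref{AB} give
$0\le P-\ell<1$ for them. So there is at most one right state.

These two states cannot both be present. Suppose they are, and put
$w=P_0-\frac a2$. By \eqref{wedge} the height of the left $1$-state lies in
$(0,2w]$, so $w>0$. The height $\ell$ of the right state is congruent to it
modulo $1$ and is less than $2$, so $\ell\le1+2w$. Then \eqref{lead} gives
\[
A^2\ge(1+w)^2+2a(\tfrac a2-w)>1+a^2,
\]
which contradicts \eqref{sharp}.

Thus the fiber has at most one $1$-state, and that state is last in the order.
If it is on the left, it becomes the only state in the new left column. If it
is on the right, it moves as a left $0$-state of height $\ell-1>-1$ would.
It then arrives at the top of the new right column, and the new left column is
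empty. In both cases it becomes first, and the claim is proved.

\smallskip
\emph{Step 5: a double cover.} Return to the coordinates $(u_1,u_2)$. For
$\bw\in\RR^2$ with $w_1\notin\ZZ$, list the fiber of $\Gamma$ over $\pi\bw$ as
$\bz_1(\bw),\dots,\bz_N(\bw)$. Use increasing order if $\lfloor w_1\rfloor$
is even, and decreasing order if it is odd. The case $P_0>0$ is the one in
which $\lfloor w_1+x\rfloor=\lfloor w_1\rfloor+1$. So, under the assumptions
of Step 4,
\[
\MM(\bz_i(\bw))=\bz_i(\bL\bw+x{\bf 1}).
\]
Along any trajectory those assumptions fail only finitely often. Indeed,
modulo $1$, $u_1[n]$ and $\ell[n]$ are nonconstant polynomials in $n$ with
irrational leading coefficients, and such a polynomial is an integer for only
finitely many integers $n$.

Let $H_i(\by)$ be the second coordinate of $\bz_i(2\by)$, and put
$H_i(\by)=0$ if $2y_1\in\ZZ$. This is a bounded function on $\TT^2$. The
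difference $H_i(\by)-2y_2$ is a locally constant integer, except where
$2y_1\in\ZZ$ or $2\by\in\partial\Gamma+\ZZ^2$. So $H_i$ satisfies
\eqref{degree} with $2$ in place of $N$. For every trajectory there are $i$
and $\by$ such that
\[
u_2[n]=H_i(\LL_{x/2}^n\,\by)\quad\text{for all large }n .
\]
The number $x/2$ has the same type as $x$. Theorem \ref{density} and
Proposition \ref{asymp}, applied to $\LL_{x/2}$, give (b).
\end{proof}

\noindent{\bf Note:} Bounds of the kind \eqref{AB} and \eqref{sharp} go back
to \cite{HZ,FF}. We also recall work of S.~Zeng and N.~T.~Thao on tile
attractors of one-bit linear rules of second order. We have not been able to
consult it, and it may overlap with part (a) and Step 2.

\section{Single tiles for one-bit schemes of any order}\label{sec-onebit}

We now show that Theorem \ref{main} applies to one-bit schemes of every order.
A binary word \emph{carries} $\bv$ to $\bv'$ if its letters, used as successive
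outputs, move the state from $\bv$ to $\bv'$. The next lemma is proved in
Appendix B.

\begin{lemma}\label{steer}
Let $x\in(0,1)$, and let $D\subset\RR^m$ be bounded. There is a $T_0$ with the
following property. If $T\ge T_0$, $\bv,\bv'\in D$ and $\pi\bv'=\LL^T\pi\bv$,
then some binary word of length $T$ carries $\bv$ to $\bv'$.
\end{lemma}

\begin{theorem}
Let $m\ge2$, and let $x\in(0,1)$ be irrational.
\begin{enumerate}
\item[(a)] There is a regular one-bit rule for which a single invariant
polyhedral tile absorbs every bounded set in finite time.
\item[(b)] Any regular one-bit rule with a trap $\Gamma_0$ can be changed, on
finitely many parallelepipeds of arbitrarily small total volume, into a one-bit
rule that has a trap containing $\Gamma_0$ with $N=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $T_0$ for $D=(0,1)^m$. Since $\LL$ has no periodic points, there is
an open cube $C\subset D$ for which the return time to $\pi C$ is at least
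$T_0$. By minimality the return time is bounded. Split $C$ into finitely many
polyhedral pieces, on each of which the return time $T$ is constant and the
return map, lifted to $C$, is $\bL^T$ followed by a fixed translation.

By Lemma \ref{steer}, some word carries one point of a given piece to its
return point. The same word then does so for the whole piece. The states
visited at times $0,\dots,T-1$ form a bounded polyhedral set $\Gamma$. Each
point of $\TT^m$ lies under exactly one such visit. So $\Gamma$ is a tile, and
the words define a rule on $\Gamma$ that leaves it invariant.

Let $W_k$ be the set of states carried into $\Gamma$ by some word of length at
most $k$. These sets are bounded and polyhedral. By Lemma \ref{steer}, every
ball lies in one of them. On $W_k\setminus W_{k-1}$, let $Q$ be the smallest
bit that leads into $W_{k-1}$.

(b) Take $T_0$ for $D=\Gamma_0$. Choose $\by\notin\pi(\partial\Gamma_0)$ over
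which $\Gamma_0$ has a nonempty fiber $S$. By minimality there are $T\ge T_0$
and an interior point $\bv'$ of $\Gamma_0$ over $\LL^T\by$. Carry each point of
$S$ to $\bv'$ in $T$ steps, letting paths that meet continue together.

Let $C$ be a small open cube about ${\bf 0}$. For each state $\bz$ reached at
a time $k$, $0\le k<T$, redefine $Q$ on $\bz+\bL^kC$ to be the bit used at
$\bz$. If $C$ is small enough, these sets are disjoint,
$\bv'+\bL^TC\subset\Gamma_0$, and adding them to $\Gamma_0$ gives a trap whose
part over $\by+C$ is $S+C$. Each fiber over $\by+C$ collapses to a point in $T$
steps. Hence $N=1$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec-sharp}

Both examples below are polyhedral rules for which $(\MM\bv)_m\in[0,2)$ for
all $\bv$. For such a rule the parallelepiped
\[
\Gamma_0=\{\bv:(\bL^{-i}\bv)_m\in[0,2),\ 0\le i<m\}
\]
is a trap, because $(\bL^{-i}\bu[n])_m=u_m[n-i]$ for $0\le i<m$. This identity
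also shows that the last $m$ values of $u_m$ determine the state. The second
example is built from the two-point extensions of rotations studied by Veech
\cite{Veech}.

\begin{theorem}
Let $m\ge2$.
\begin{enumerate}
\item[(a)] If $x$ has type greater than $2$, there is a polyhedral rule with
$N=1$ for which $\EE(x,\sinc^{m+1}_M)$ is not $O(M^{-2m-1})$.
\item[(b)] For every irrational $x$, there is a polyhedral rule with $N=2$ for
which $\bar\EE(x,\sinc^{m+1}_M)$ is not $O(M^{-2m-\gamma})$ for any
$\gamma>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $Q(\bv)=\lfloor v_1+\dots+v_m+x-\langle v_1+x\rangle\rfloor$. After one
step, $u_m\in\langle u_1\rangle+[0,1)$. So $N=1$ and
$E_1H_\Gamma=\langle y_1\rangle+\frac12$, which gives $|c_n|=1/(2\pi|n|)$ for
$n\ne0$. There is a $\sigma>2$ such that $\|nx\|\le n^{-\sigma}$ for
infinitely many $n$. For $M=\lfloor1/(2\|nx\|)\rfloor$, the atom at $nx$ alone
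contributes $\gtrsim M^{-2m}n^{-2}\gtrsim M^{-2m-2/\sigma}$.

(b) Let $\omega(t)=(-1)^{\lfloor t\rfloor}$, and for $0<\beta<1$ put
$\chi_\beta(t)=\omega(t)\omega(t-\beta)$. Define a rule by requiring
\[
u_m[n+1]\in[0,2),\qquad \omega(u_m[n+1])=\chi_\beta(u_1[n])\,\omega(u_m[n]).
\]
Over each orbit of $\LL$ there are exactly two possible sequences $u_m$. Their
difference is $\pm\prod_{0\le i<n}\chi_\beta(y_1+ix)$, so $N=2$. Let
$\mu_\beta$ be the probability measure with
\[
\hat\mu_\beta[k]=\int_0^1\prod_{0\le i<|k|}\chi_\beta(t+ix)\,\dif t .
\]
These coefficients are continuous in $\beta$. Apply the inequality
$\frac12(Y_1^2+Y_2^2)\ge\frac14(Y_1-Y_2)^2$ to the errors of the two
trajectories. This gives
\[
\bar\EE(x,\sinc^{m+1}_M)\ge\frac{I_M(\beta)}{4M^{2m}},\qquad
I_M(\beta)=\frac1M\int_\TT|2\sin\pi M\xi|^{2m}\KK_M\,\dif\mu_\beta .
\]

Suppose that the assertion fails for every $\beta$. By Baire's theorem there
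are an interval $J$ and constants $C,\gamma>0$ such that
$I_M(\beta)\le CM^{-\gamma}$ for all $M$ and all $\beta\in J$. We have
$I_M(\beta)\gtrsim\mu_\beta\{\frac1{4M}\le\|\xi\|\le\frac1{2M}\}$. So
$\mu_\beta\{0<\|\xi\|\le\epsilon\}=O(\epsilon^\gamma)$, uniformly on $J$. The
continuous functions $\beta\mapsto M^{-1}\int\KK_M\,\dif\mu_\beta$ then
converge uniformly on $J$ to $\mu_\beta(\{0\})$. Hence $\mu_\beta(\{0\})$ is
continuous on $J$.

Now let $\beta\equiv nx\pmod2$ with $n\ge1$, and put
$h(t)=\prod_{i=1}^n\omega(t-ix)$. Then $\chi_\beta(t)=h(t)h(t+x)$. So
$\mu_\beta(\{0\})$ is the square of the mean of $h$ over $[0,2]$. If $n$ is
odd, then $h(t+1)=-h(t)$, and the mean is $0$. If $n$ is even, then $h$ has
period $1$ and jumps by $\pm2$ at the points $\langle ix\rangle$. Its mean lies
in $1+2\ZZ+2x\ZZ$, so it is not $0$. The values of $\beta$ arising from each
parity are dense in $J$, which contradicts continuity.
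\end{proof}

\section{Further remarks}

The following questions are left open.

1. \textit{Does the double-loop scheme have a single tile for every irrational
input?} We proved this only for $\frac13<x<\frac23$. It would make the constant
in Theorem \ref{double}(b) independent of the initial state.

2. \textit{Does \eqref{law} hold for every stable linear rule?} The two-tile
example of Section \ref{sec-sharp} is not linear. The single-tile rules of
Section \ref{sec-onebit} depend on $x$ and are not meant for circuits.

3. \textit{How do the constants depend on $x$?} Our estimates are not uniform
in $x$. They say nothing about rational inputs, or about the error averaged
over the input.

\appendix

\section{Proof of Lemma \ref{weyl}}

Backward sums are forward sums from another starting point, so we treat only
the latter. Fix $\sigma\ge1$ with $\|nx\|\gtrsim n^{-\sigma}$, and put
$\kappa=2^{-m}/\sigma$. Let $\bn\in\ZZ^m\setminus\{{\bf 0}\}$ have last nonzero
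coordinate $n_j$. Modulo $1$, $\bn\cdot\LL^k\by$ is a polynomial in $k$ of
degree $j$ with leading coefficient $\alpha=n_jx/j!$. We claim that
\begin{equation}\label{char}
\Big|\sum_{k=1}^Ke(\bn\cdot\LL^k\by+k\xi)\Big|\lesssim|\bn|K^{1-\kappa}
\qquad\text{if }j\ge2\text{ or }\xi=0 .
\end{equation}

For $j=1$ and $\xi=0$, the sum is
$\lesssim\min(K,|n_1|^\sigma)\le|n_1|K^{1-1/\sigma}$. For $j\ge2$, choose a
reduced fraction $p/r$ with $r\le K$ and $|\alpha-p/r|\le1/(rK)$. Then
$\|rn_jx\|\le j!/K$, so $r\gtrsim K^{1/\sigma}/|n_j|$. Weyl's inequality
\cite[Lemma 2.4]{Vaughan} bounds the sum, uniformly in the lower coefficients,
by
\[
C_\eta K^{1+\eta}\big(r^{-1}+K^{-1}+rK^{-j}\big)^{2^{1-j}}
\lesssim_\eta K^{1+\eta}r^{-2^{1-m}}
\]
for any $\eta>0$. Taking $\eta=\kappa$ proves \eqref{char}.

Let $\psi_\epsilon$ be a standard mollifier supported in the open ball of
radius $\epsilon$. Put $f_\epsilon=f*\psi_\epsilon$ and
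$g_\epsilon=(\osc_{2\epsilon}f)*\psi_\epsilon$. Then
$|f-f_\epsilon|\le\osc_\epsilon f\le g_\epsilon$ everywhere, and
$\int g_\epsilon\le2\epsilon\|f\|_\VV$. Moreover
\[
\sum_\bn|\bn|\big(|\hat f_\epsilon[\bn]|+|\hat g_\epsilon[\bn]|\big)
\lesssim\epsilon^{-m-2}\|f\|_\VV .
\]
All frequencies of $f_\epsilon$ have $j\ge2$. Apply \eqref{char} to
$f_\epsilon$ with the given $\xi$, and to $g_\epsilon$ with $\xi=0$. The sum in
the lemma is then
\[
\lesssim\|f\|_\VV\big(\epsilon K+\epsilon^{-m-2}K^{1-\kappa}\big).
\]
Take $\delta=\kappa/(m+3)$ and $\epsilon=K^{-\delta}$. \hfill$\Box$

\section{Proof of Lemma \ref{steer}}

We use the stability theorem of Daubechies and DeVore \cite{DD} in the
following form. For each compact $J\subset(0,1)$ there is a $C_J$ such that,
for any sequence $t[n]\in J$, one can choose bits $q[n]$ for which the solution
of $\bd[n]=\bL\bd[n-1]+(t[n]-q[n]){\bf 1}$, $\bd[0]={\bf 0}$, satisfies
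$|\bd[n]|\le C_J$ for all $n$. Fix $J=[x-\epsilon,x+\epsilon]\subset(0,1)$.

A word $q_0,\dots,q_{n-1}$, whose letters we allow to be real, carries $\bv$ to
\begin{equation}\label{word}
\bL^n\Big(\bv+\sum_{k=0}^{n-1}(x-q_k)\bL^{-k}\be_1\Big).
\end{equation}

First we show that every $\bd\in\ZZ^m$ equals $p(\bL^{-1})\be_1$ for some
polynomial $p$ with coefficients in $\{0,\pm1\}$ whose exponents all exceed any
given bound. Note that $({\bf I}-\bL^{-1})^j\be_1=\be_{j+1}$ for $0\le j<m$.
For $r=2,3$, the Prouhet-type product $z^k\prod_{i=1}^j(1-z^{r^i})$ has
coefficients in $\{0,\pm1\}$. It represents $r^{j(j+1)/2}\be_{j+1}$ plus a
combination of later basis vectors. Powers of $2$ and $3$ are coprime. So
signed sums of such products, with disjoint supports, match the coordinates of
$\bd$ one after another.

For the finitely many $\bd\in\ZZ^m$ with $|\bd|\le C_J$, choose such
polynomials $p_\bd$ with pairwise disjoint supports in some interval $[0,n)$.
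Let $w$ be the binary word of length $n$ that has a $1$ exactly where some
$p_\bd$ has coefficient $-1$. Each $w+p_\bd$ is a binary word. By \eqref{word},
it carries $\bz+\bd$ to the same point to which $w$ carries $\bz$. Let $\bz$ be
the point that $w$ carries to $\bv'$. As $\bv'$ ranges over $D$, $\bz$ ranges
over a bounded set.

Next, for ${\bf a}\ne{\bf 0}$, the function $k\mapsto{\bf a}\cdot\bL^k\be_1$ is
a nonzero polynomial. So, for either sign, the support functions of the convex
sets
\[
\Big\{\sum_{k=1}^Kt_k\bL^{\pm k}\be_1:\ |t_k|\le\epsilon\Big\}
\]
increase to infinity with $K$. By compactness of the sphere, these sets
eventually contain any given ball. By \eqref{word}, for all large $T$ there is
a word of length $T-n$ with letters in $J$ that carries $\bv$ first to
${\bf 0}$ and then to $\bz$. The threshold for $T$ depends only on $D$ and $x$.

Replace these letters by the bits given by the stability theorem. The new
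endpoint is $\bz+\bd$ with $|\bd|\le C_J$. Both $\bz$ and $\bz+\bd$ lie over
$\LL^{T-n}\pi\bv$, so $\bd\in\ZZ^m$. Appending $w+p_\bd$ gives the required
word. \hfill$\Box$

\end{document}
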